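\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,text={138mm,208mm},centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NG}{\mathcal N\Gamma}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\rhot}{\rho^{(2)}}
\newcommand{\lsign}{\operatorname{sign}^{(2)}}
\newcommand{\ct}{\C[t^{\pm1}]}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bl}{Bl}
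\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ab}{ab}

\begin{document}

\title[Cheeger--Gromov bounds and satellite knots]{Parallel copies, Cheeger--Gromov bounds, and non-slice satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every von Neumann $\rho$-invariant of the zero-framed surgery on a nontrivial knot $K$ has absolute value less than $\frac43c(K)$, where $c$ denotes crossing number. The coefficients known previously exceed $10^7$, and we show that no coefficient below $\frac23$ is valid. As a consequence, the twisted Blanchfield slice obstruction of Miller and Powell, for satellites of a knot $R$ along a curve in the second derived subgroup, applies once the signature integral of the companion reaches $\frac43c(R)$, in place of $10^8c(R)$. We construct slice satellites which show that this threshold cannot be removed, nor replaced by a sublinear function of $c(R)$.
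\end{abstract}

\maketitle

\section{Introduction}

We proceed in three stages. First we bound the \emph{von Neumann $\rho$-invariants} of the zero-framed surgery $M_K$ on a knot $K\subset S^3$ by a small multiple of the crossing number $c(K)$. Next we use this bound to strengthen the \emph{slice obstruction} for satellite knots due to Miller and Powell~\cite{MP}. Lastly we construct \emph{slice satellites} showing that the strengthened obstruction has the correct order of growth.

\subsection{The Cheeger--Gromov bound of the zero surgery}

A closed oriented $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to G$ determine a real number $\rhot(M,\phi)$. Cheeger and Gromov~\cite{ChG} proved that these numbers are bounded independently of $G$ and $\phi$. Since the work of Cochran and Teichner~\cite{CT}, this has been the standard way to control a $\rho$-invariant whose coefficient system depends on an unknown slice disc.

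The first explicit estimate, $|\rhot(M_K,\phi)|\le 69713280\,c(K)$, is due to Cha \cite[Theorem~1.9]{Cha16}, who raised the problem of finding better or optimal coefficients \cite[Remark~1.10]{Cha16}. Lim~\cite{Lim21} reduced the coefficient by a factor of about two, and to our knowledge this is the best estimate for knots in the literature. Sections~\ref{sec:parallel} and~\ref{sec:estimate} prove the following.

\begin{theorem}\label{thm:bound}
Suppose that the knot $K$ has a diagram with $c$ crossings and writhe $w$. Then for every group $G$ and every homomorphism $\phi\colon\pi_1(M_K)\to G$,
\[|\rhot(M_K,\phi)|\le c+\frac{|w|}{3}.\]
If $K$ is nontrivial, then $|\rhot(M_K,\phi)|<\frac43c(K)$.
\end{theorem}

For instance, Cha asked whether the bound for the stevedore knot is below a billion \cite[Section~1.1]{Cha16}; it is below $8$. The coefficient $\frac43$ is within a factor of two of the best possible.

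\begin{proposition}\label{prop:lower}
For every $\delta>0$ there are a nontrivial knot $K$ and a homomorphism $\phi$ from $\pi_1(M_K)$ to a finite group with $|\rhot(M_K,\phi)|>(\frac23-\delta)c(K)$.
\end{proposition}

Here is the idea behind Theorem~\ref{thm:bound}. Take two parallel copies of $K$, carrying coefficient systems $\phi$ and $\psi$ with values in the two factors of a product group. The two systems commute, so one copy may be pulled away through the other, at the cost of one double point per crossing. This compares $\rhot(M_K,(\phi,\psi))$ with $\rhot(M_K,\phi)+\rhot(M_K,\psi)$. If $\ker\psi\subseteq\ker\phi$, then the first term equals the last. We are left with a formula for $\rhot(M_K,\phi)$ as the $L^2$-signature of a $4$-manifold of Euler characteristic $c+|w|$.

\subsection{Obstructing sliceness of satellites}

Let $R$ be a knot with exterior $X_R$, and let $\eta\subset X_R$ be a curve that is unknotted in $S^3$. Write $R_\eta(J)$ for the satellite knot obtained by infecting $R$ along $\eta$ with a knot $J$. Write $\rho_0(J)$ for the integral of the Tristram--Levine signature function of $J$ over the circle of length one.

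Suppose that $\eta$ lies in the second derived subgroup $\pi_1(X_R)^{(2)}$. We call $\eta$ \emph{anisotropic} if, for some prime power branched cover of $R$, each metaboliser of the linking form has an associated Casson--Gordon representation for which the twisted Blanchfield pairing of $\eta$ with itself is nonzero. Definition~\ref{defn:essential} makes this precise. Miller and Powell \cite[Theorems~1.4 and~7.2]{MP} proved that if $R$ is slice, $\eta$ is anisotropic and $|\rho_0(J)|>C_R$, then $R_\eta(J)$ is not slice. Their constant is $C_R=10^8c(R)$.

\begin{theorem}\label{thm:slice-intro}
Let $R$ be a knot and let $\eta\in\pi_1(X_R)^{(2)}$ be anisotropic. If $|\rho_0(J)|\ge\frac43c(R)$, then $R_\eta(J)$ is not slice, and indeed not $2.5$-solvable.
\end{theorem}

Theorem~\ref{thm:slice} is the detailed version; it has a weaker hypothesis on $\eta$ and takes the writhe into account. A trefoil has $|\rho_0|=\frac43$, so one may take $J$ to be a connected sum of $c(R)$ right handed trefoils. For the knot $8_8$, with the curve found to be anisotropic in \cite[Example~8.1]{MP}, eight trefoils therefore do the work of the $10^{10}$ in \cite[Proposition~1.5]{MP}.

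\subsection{Slice satellites with large signature}

One might hope that no threshold is needed, so that $\rho_0(J)\ne0$ would suffice. This is false, even for ribbon patterns.

\begin{theorem}\label{thm:necessary}
There is a constant $C$ with the following property. For every nontrivial knot $J$ there are a ribbon knot $R$ with $c(R)\le C\,c(J)$ and an anisotropic curve $\eta\in\pi_1(X_R)^{(2)}$ such that $R_\eta(J)$ is smoothly slice.
\end{theorem}

Let $J$ be a connected sum of $2m$ right handed trefoils, which has Arf invariant zero. Then $|\rho_0(J)|=8m/3\ge\frac{4}{9C}c(R)$, while $c(R)>2m$ by Theorem~\ref{thm:slice-intro}. Hence no sublinear function of $c(R)$ can serve as the constant $C_R$. We determine neither the best coefficient in Theorem~\ref{thm:slice-intro} nor the exact value, between $\frac23$ and $\frac43$, of the best coefficient in Theorem~\ref{thm:bound}.

Our arguments relate to earlier work as follows.
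\begin{enumerate}
\item The bounds in \cite{Cha16,Lim21} come from controlled chain homotopies in the acyclic groups of Baumslag, Dyer and Heller~\cite{BDH}. They apply to all closed $3$-manifolds, and higher dimensions are treated in \cite{CL,LW,Lim26}. The comparison of a diagonal homomorphism with its two factors is already the mechanism behind acyclicity in~\cite{BDH}. We make this comparison just once, geometrically, and use no acyclic group.
\item Exteriors of intersecting surfaces, and the plumbed $3$-manifolds in their boundaries, were studied with abelian coefficients by Conway, Nagel and Toffoli~\cite{CNT}. Lemma~\ref{lem:plumbed} is a nonabelian counterpart of their calculations, for one particular plumbing.
\item The passage from a twisted Blanchfield pairing to an equality of $\rho$-invariants in Section~\ref{sec:infection} is the argument of \cite{MP}, which builds on \cite{CHL,Cha14} and was developed further in \cite{CMP}. The new input there is Theorem~\ref{thm:bound}.
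\item Cochran and Davis~\cite{CD} produced slice knots by cancelling two infections whose curves cobound an annulus in a slice disc exterior. Section~\ref{sec:examples} uses their idea, with two different ribbon discs and with curves in the second derived subgroup.
\end{enumerate}

\subsection*{Conventions}
Knots and manifolds are oriented. Slice discs are locally flat unless we call them smooth. We write $-J$ for the reversed mirror image of $J$, and $\mu$ for a meridian. Groups are taken to be countable, which loses nothing since a homomorphism may be replaced by the surjection onto its image. We set $1/\infty=0$.

\section{$L^2$-signatures and $\rho$-invariants}\label{sec:background}

This section fixes notation and collects standard facts, for which we refer to \cite{Luck}, \cite[Section~5]{COT03} and \cite[Section~2]{Cha16}.

\subsection{Betti numbers and ranks}

A space \emph{over} a group $\Gamma$ is a finite complex $X$ with a principal $\Gamma$-cover. We write $b_i(X)$ for the von Neumann dimension of $H_i(X;\NG)$, and similarly for pairs. Dimension is additive in exact sequences. The $b_i$ satisfy Poincar\'e duality and the K\"unneth formula, and their alternating sum is the Euler characteristic $e(X)$. If $X$ is connected, then $b_0(X)$ is the reciprocal of the order of the image of $\pi_1(X)$ in $\Gamma$. We call $X$ \emph{acyclic} if every $b_i(X)$ vanishes. A product $X\times S^1$ is acyclic whenever the circle factor has infinite image in $\Gamma$.

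Let $V$ be a compact $4$-manifold over $\Gamma$, and let $b^\pm(V)$ be the dimensions of the positive and negative parts of the intersection form on $H_2(V;\NG)$. Put
\[\lsign V=b^+(V)-b^-(V),\qquad \rk V=b^+(V)+b^-(V).\]
Thus $\rk V$ is the dimension of the image of $H_2(V;\NG)\to H_2(V,\partial V;\NG)$.

\begin{lemma}\label{lem:rank}
Let $V$ be a compact connected $4$-manifold over $\Gamma$ with nonempty boundary.
\begin{enumerate}
\item[(i)] If $V'\subset V$ is a compact submanifold of codimension zero, then
$|\lsign V-\lsign V'|\le\rk V-\rk V'$.
\item[(ii)] If $Y$ is a union of boundary components, then $|\lsign V|\le b_2(V,Y)$.
\item[(iii)] If $b_0(\partial V)=0$, then $\rk V=e(V)+2b_1(V)-b_1(\partial V)$.
\end{enumerate}
The same statements hold with coefficients in $\C$ twisted by a unitary character.
\end{lemma}

\begin{proof}
The inclusion $V'\subset V$ preserves intersection forms, so $b^\pm(V')\le b^\pm(V)$. This gives (i). For (ii), the map defining $\rk V$ factors through $H_2(V,Y;\NG)$.

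For (iii), note that $b_0(V)=b_4(V)=b_3(\partial V)=0$. In the exact sequence
\[H_3(V)\to H_3(V,\partial V)\to H_2(\partial V)\to H_2(V)\to H_2(V,\partial V),\]
the kernel of the first map therefore has dimension zero. Duality gives $b_3(V,\partial V)=b_1(V)$ and $b_2(\partial V)=b_1(\partial V)$. Hence
\[\rk V=b_2(V)-b_1(\partial V)+b_1(V)-b_3(V),\]
and $b_2(V)-b_3(V)=e(V)+b_1(V)$.
\end{proof}

If the coefficient system of $V$ factors through a finitely generated abelian subgroup of $\Gamma$, then $b^\pm(V)$ are the averages of the corresponding twisted quantities over the unitary characters of that subgroup.

\subsection{The $\rho$-invariant}

We use three properties of $\rhot$, whose topological definition is due to Chang and Weinberger~\cite{CW}.
\begin{enumerate}
\item[(R1)] If $V$ is a compact $4$-manifold over $\Gamma$, then the sum of the $\rho$-invariants of the components of $\partial V$ is $\lsign V-\sign V$.
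\item[(R2)] The number $\rhot(M,\phi)$ depends only on $M$ and $\ker\phi$, and changes sign when the orientation of $M$ is reversed.
\item[(R3)] The $\rho$-invariant is additive under connected sum of $3$-manifolds, and it vanishes for $S^1\times S^2$.
\end{enumerate}
Also, $\rhot(M_J,\ab)=\rho_0(J)$ for the abelianisation $\ab\colon\pi_1(M_J)\to\Z$, by~\cite{COT04}.

\section{Separating a knot from its parallel copy}\label{sec:parallel}

From a diagram of $K$ we now build a $4$-manifold $W$ whose $L^2$-signatures compute all the $\rho$-invariants of $M_K$. We assume that $K$ is nontrivial, since otherwise these invariants vanish by (R3).

\subsection{The $4$-manifold}

\begin{construction}\label{con:W}
Start with a diagram having $c\ge3$ crossings and writhe $w$, and put $\ell=|w|$. Insert $\ell$ consecutive kinks of sign opposite to $w$. The new diagram has writhe zero and $n=c+\ell$ crossings. Realise it as the vertical projection of a smooth knot $K\subset\R^3\subset S^3$ lying in the slab $|z|<\frac14$. Arrange that the height differences at the $n$ crossings are distinct.

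Let $K_t=K+(0,0,t)$. For small $\eps>0$, the knot $K_\eps$ is the blackboard push-off of $K$, and so is a zero-framed longitude. The knot $K_1$ is separated from $K$ by the plane $z=\frac12$. Consider the annuli
\[A=K\times[\eps,1],\qquad A'=\bigcup_{t\in[\eps,1]}K_t\times\{t\}\]
in $S^3\times[\eps,1]$. They meet transversely in $n$ points, one for each crossing, at the moment when the under-strand of $K_t$ passes through the over-strand of $K$.

Form $Z$ from $S^3\times[\eps,1]$ by attaching zero-framed $2$-handles along $K\cup K_\eps$ at level $\eps$ and along $K\cup K_1$ at level $1$. The cores of the handles close $A$ and $A'$ up to embedded spheres $S$ and $S'$. Define $W$ to be the complement in $Z$ of an open regular neighbourhood of $S\cup S'$.
\end{construction}

Both linking matrices vanish, so the intersection form of $Z$ is zero. It follows that $S$ and $S'$ have trivial normal bundles, and that half of their $n$ intersection points have each sign. It also follows that the ordinary intersection form of $W$ is zero. Moreover
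\[e(W)=e(Z)-e(S\cup S')=4-(4-n)=n.\]
We orient $W$ so that $\partial W=M_+\sqcup-M_-\sqcup Y$. Here $M_+=M_K\#M_K$ is zero-framed surgery on $K\cup K_1$, and $M_-$ is zero-framed surgery on $K\cup K_\eps$. The manifold $Y$ is the boundary of the neighbourhood of $S\cup S'$.

\subsection{The coefficient system}

Given $\phi\colon\pi_1(M_K)\to G$, set
\[H=G\times\Z,\qquad\psi=(\phi,\ab)\colon\pi_1(M_K)\to H,\qquad\Gamma=G\times H.\]
All that we need from $\psi$ is that $\ker\psi\subseteq\ker\phi$ and that $\psi(\mu)$ has infinite order.

The complement of $A$ in $S^3\times[\eps,1]$ has fundamental group $\pi_1(X_K)$. To obtain $\pi_1(Z\sm S)$ we kill the zero-framed longitudes of $K$ at the two ends, together with the curves $K_\eps$ and $K_1$. The first three are longitudes and the last is null-homotopic, so $\pi_1(Z\sm S)=\pi_1(M_K)$. In the same way $\pi_1(Z\sm S')=\pi_1(M_K)$. Apply $\phi$ to the first group and $\psi$ to the second, and restrict both to $W$. This defines
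\[\Phi\colon\pi_1(W)\to\Gamma.\]

\begin{lemma}\label{lem:ends}
We have $\rhot(M_+,\Phi)-\rhot(M_-,\Phi)=\rhot(M_K,\phi)$.
\end{lemma}

\begin{proof}
On the two summands of $M_+$ the homomorphism $\Phi$ restricts to $(\phi,1)$ and $(1,\psi)$. By (R2) and (R3),
\[\rhot(M_+,\Phi)=\rhot(M_K,\phi)+\rhot(M_K,\psi).\]

Sliding $K_\eps$ over $K$, inside a solid torus containing both, turns $K_\eps$ into a split zero-framed unknot. Thus $M_-\cong M_K\#(S^1\times S^2)$. The fundamental group of the summand $M_K$ is carried by the exterior of the solid torus, where $\Phi$ equals $(\phi,\psi)$. This homomorphism has the same kernel as $\psi$. Therefore $\rhot(M_-,\Phi)=\rhot(M_K,\psi)$.
\end{proof}

\subsection{The plumbed boundary component}

Let $S_0$ and $S_0'$ be the result of removing from $S$ and $S'$ small open discs around the $n$ intersection points. Then
\[Y=(S_0\times S^1)\cup(S^1\times S_0'),\]
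where the circle factors are meridians of $S$ and of $S'$ respectively. The two pieces meet in one torus $T_p$ for each intersection point $p$. This torus is the product of a meridian of $S$ and a meridian of $S'$. It is acyclic because $\psi(\mu)$ has infinite order.

The $\Gamma$-cover is the fibre product of a $G$-cover and an $H$-cover. On $S_0\times S^1$ the $G$-cover is pulled back from $S^1$, because it extends over $S\times S^1$ and $S$ is simply connected. The $H$-cover there is pulled back from $S_0$, because it extends over $S_0\times D^2$. On $S^1\times S_0'$ the same holds with $G$ and $H$ exchanged.

\begin{lemma}\label{lem:plumbed}
We have $\rhot(Y,\Phi)=0$.
\end{lemma}

\begin{proof}
Divide the intersection points into pairs $\{p,q\}$ of opposite sign. For each pair, identify $T_p$ with $T_q$ by matching the oriented meridians of $S$ and those of $S'$. Since the signs are opposite, this reverses the boundary orientation induced from $S_0\times S^1$.

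The $G$-covers of $T_p$ and $T_q$ are both pulled back from the circle factor of $S_0\times S^1$, and this gives a lift of the identification to them. Lift the identification to the $H$-covers in the same way, using $S^1\times S_0'$. Now attach $T^2\times D^1\times D^1$ to $Y\times[0,1]$, gluing $T^2\times\partial D^1\times D^1$ to collars of $T_p$ and $T_q$ in $Y\times\{1\}$. Doing this for every pair produces an oriented cobordism $U$ over $\Gamma$ from $Y$ to
\[(F\times S^1)\sqcup(S^1\times F').\]
The closed surfaces $F$ and $F'$ are obtained from $S_0$ and $S_0'$ by gluing the boundary circles in pairs.

By our choice of lifts, the $G$-cover of $F\times S^1$ is pulled back from $S^1$. The $H$-cover has trivial holonomy along $S^1$. So the coefficient system is the product of homomorphisms $\pi_1(S^1)\to G$ and $\pi_1(F)\to H$. Its kernel is preserved by reflection of the circle, and hence $F\times S^1$ has vanishing $\rho$-invariant by (R2). The same applies to $S^1\times F'$.

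It remains to show that both signatures of $U$ vanish. By excision, the homology of $(U,Y)$ is that of $n/2$ copies of $T^2\times(D^1,\partial D^1)$. The tori are acyclic, so $\lsign U=0$ by Lemma~\ref{lem:rank}(ii). The group $H_2(U,Y;\Q)$ has two generators for each pair, each of the form $(\text{meridian})\times D^1$. Up to sign, they are the images of tori $\gamma\times S^1\subset F\times S^1$ and $S^1\times\gamma'\subset S^1\times F'$. Here $\gamma$ and $\gamma'$ are loops that cross the glued circle of that pair once and miss the other glued circles. Thus $H_2(\partial U;\Q)\to H_2(U;\Q)$ is onto, and $\sign U=0$. Apply (R1).
\end{proof}

Since $\sign W=0$, Lemmas~\ref{lem:ends} and~\ref{lem:plumbed} combine with (R1) to give the formula we were seeking.

\begin{theorem}\label{thm:formula}
For every $\phi\colon\pi_1(M_K)\to G$ we have $\rhot(M_K,\phi)=\lsign W$, where $W$ is regarded as a manifold over $\Gamma$ by means of $\Phi$.
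\end{theorem}

\section{Estimating the $L^2$-signature}\label{sec:estimate}

We keep the notation of Section~\ref{sec:parallel}, and let $d\in\{1,2,\dots,\infty\}$ be the order of $\phi(\mu)$. The plan is to bound the rank of $W$, and then to calculate the part of its intersection form that comes from the kinks.

\subsection{The rank of $W$}

\begin{lemma}\label{lem:rankW}
We have $\rk W\le(n-1)(1-\frac1d)+\frac2d$.
\end{lemma}

\begin{proof}
Each boundary component contains a meridian of $S'$, so $b_0(\partial W)=0$. Lemma~\ref{lem:rank}(iii) gives
\begin{equation}\label{eq:rankW}
\rk W=n-b_1(Y)-\big(b_1(M_-)-b_1(W)\big)-\big(b_1(M_+)-b_1(W)\big).
\end{equation}
The tori $T_p$ and the piece $S^1\times S_0'$ are acyclic, so $b_1(Y)=b_1(S_0\times S^1)$. Over $H$ the surface $S_0$ has $b_0=0$ and $b_1=n-2$. Over $G$ the circle has $b_0=1/d$. The K\"unneth formula gives $b_1(Y)=(n-2)/d$.

Up to homotopy, the exterior of $A\cup A'$ is obtained from the link exterior at either end by attaching one $2$-cell for each double point. The parts of $W$ in the four $2$-handles are thickened solid tori, which add no generators to the fundamental group. Hence $\pi_1(M_\pm)\to\pi_1(W)$ is onto, and so is the induced map on $H_1(-;\NG)$. In particular $b_1(M_-)\ge b_1(W)$.

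For $M_+$ we can do better. Choose a crossing. The vertical segment from the over-strand of $K$ to the under-strand of $K_1$ has interior disjoint from $K\cup K_1$, and it meets the plane $z=\frac12$ once. Let $a$ and $b$ be meridians of $K$ and $K_1$, based at that point by the two halves of the segment. As $t$ decreases, the segment shrinks to the double point belonging to the crossing. The local fundamental group there is abelian, so $aba^{-1}b^{-1}$ is null-homotopic in $W$.

This commutator lifts to a loop in the $\Gamma$-cover of $M_+$. The Mayer--Vietoris map
\[H_1(M_+;\NG)\to H_0(S^2;\NG)=\NG\]
of the connected sum sends its class to $\pm(1-\Phi(a))(1-\Phi(b))$. As $\Phi(a)$ has order $d$ and $\Phi(b)$ has infinite order, this element generates a submodule of dimension $1-\frac1d$. Therefore $b_1(M_+)-b_1(W)\ge1-\frac1d$. Substituting into \eqref{eq:rankW} proves the lemma.
\end{proof}

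\subsection{The contribution of the kinks}

\begin{lemma}\label{lem:kinks}
Suppose that $\ell\ge1$. There is a compact submanifold $E\subset W$ of codimension zero with
\[\rk E\ge(\ell-1)\Big(1-\frac1d\Big)\qquad\text{and}\qquad|\lsign E|<\frac\ell3.\]
\end{lemma}

\begin{proof}
Let $D$ be a disc in the projection plane that meets the diagram in one arc, whose crossings are exactly the $\ell$ added kinks. The $4$-ball $(D\times[-1,2])\times[\eps,1]$ meets each of $A$ and $A'$ in an unknotted disc, and these discs intersect in $\ell$ points. At level $\eps$ we see two strands with $\ell$ full twists, and at level $1$ we see a trivial tangle. So the discs are bounded by the torus link $L=T(2,\pm2\ell)$. Let $E$ be their exterior in the ball. Then $e(E)=1-(2-\ell)=\ell-1$.

The complement of either disc alone has infinite cyclic fundamental group. Hence $\Phi|_E$ factors through $\langle\phi(\mu)\rangle\times\langle\psi(\mu)\rangle$. We must therefore average over the characters sending the two meridians to $\omega_1=e^{2\pi ix}$ and $\omega_2=e^{2\pi iy}$. Here $y$ is uniformly distributed in $[0,1)$. Independently, $x$ is uniformly distributed in $\frac1d\Z\cap[0,1)$, or in $[0,1)$ if $d=\infty$.

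If $x=0$, the character extends over the exterior of the second disc. That space is homotopy equivalent to a circle, so the twisted intersection form of $E$ vanishes. From now on let $x,y\in(0,1)$.

The boundary of $E$ is the union along tori of the exterior of $L$ and two products of a planar surface with a meridian. The tori and the products have vanishing twisted homology. The exterior of $L$ is Seifert fibred, and the character takes the value $(\omega_1\omega_2)^{\pm\ell}$ on a regular fibre. So for each $x$, and all but finitely many $y$, the twisted homology of $\partial E$ vanishes. Lemma~\ref{lem:rank}(iii) then shows that the twisted form has rank at least $\ell-1$. Averaging gives the first inequality.

By \cite[Propositions~1.1 and~3.5]{CNT}, the twisted signature of the exterior of transversely intersecting surfaces in the $4$-ball, at $(\omega_1,\omega_2)\in(S^1\sm\{1\})^2$, is the Cimasoni--Florens signature~\cite{CF} of the boundary link. For $L$ this is a standard example; see \cite[Section~2]{CMaP}. The C-complex made of two discs with $\ell$ clasps has generalised Seifert matrices
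\[A^{++}=(A^{--})^T=\mp(I-N),\qquad A^{+-}=A^{-+}=0,\]
where $N$ is the nilpotent Jordan block of size $\ell-1$. The hermitian matrix
\[(1-\overline\omega_1)(1-\overline\omega_2)A^{++}+(1-\omega_1)(1-\omega_2)A^{--}\]
is tridiagonal, with eigenvalues
\[\pm8\sin(\pi x)\sin(\pi y)\big(\cos\pi(x+y)-\cos(\pi j/\ell)\big),\qquad j=1,\dots,\ell-1.\]
Up to an overall sign depending only on $L$, the average over $y$ of the twisted signature is thus $\sum_{j=1}^{\ell-1}g_x(j/\ell)$, where for $s\in[0,1]$
\begin{align*}
g_x(s)&=\int_0^1\sgn\big(\cos\pi(x+y)-\cos\pi s\big)\,dy\\
&=2\max(s-x,0)+2\max(s+x-1,0)-1.
\end{align*}
The function $g_x$ is convex, with $g_x(0)=-1$, $g_x(1)=1$ and $\int_0^1g_x=-2x(1-x)$. A convex function lies below its chord, and the trapezium rule overestimates its integral. Hence
\[-2\ell\,x(1-x)\le\sum_{j=1}^{\ell-1}g_x(j/\ell)\le0,\]
and the left inequality is strict unless $\ell x\in\Z$. The average of $2x(1-x)$ over $x$ is $\frac13(1-d^{-2})$. This gives $|\lsign E|<\ell/3$, for both finite and infinite $d$.
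\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We may assume that $K$ is nontrivial, so $c\ge3$. If $w=0$, then $n=c$, and Theorem~\ref{thm:formula} and Lemma~\ref{lem:rankW} give $|\rhot(M_K,\phi)|\le\rk W\le c$. If $w\ne0$, then Lemmas~\ref{lem:rank}(i), \ref{lem:rankW} and~\ref{lem:kinks} give
\[|\lsign W-\lsign E|\le\rk W-\rk E\le c\Big(1-\frac1d\Big)+\frac2d\le c,\]
so that $|\rhot(M_K,\phi)|<c+|w|/3$. In both cases $|\rhot(M_K,\phi)|<\frac43c$, since $|w|\le c$. Apply this to a minimal diagram for the last assertion.
\end{proof}

\subsection{A lower bound for the coefficient}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix an even integer $d$, and let $g$ be a $d$-cycle in the symmetric group $S_d$. Then $g$ normally generates $S_d$ and is conjugate to $g^{-1}$. Johnson~\cite{Johnson} proved that a finitely generated group normally generated by one element is a quotient of a knot group, with a meridian mapping to that element. Replace the resulting knot by its connected sum with its reversed mirror image, and compose with the folding map, which kills the longitude. We obtain a knot $K_0$ and a surjection $\phi_0\colon\pi_1(M_{K_0})\to S_d$ with $\phi_0(\mu)=g$.

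Choose $h$ with $\phi_0(h\mu h^{-1})=g^{-1}$, and band two meridian discs together along an arc representing $h$. The result is a disc that meets $K_0$ in two points of the same sign, and whose boundary $\gamma$ has $\phi_0(\gamma)=1$. For a positive multiple $m$ of $d$, let $K_m$ be obtained from $K_0$ by $m$ full twists along this disc. Then $c(K_m)\le2m+O(1)$ as $m\to\infty$.

Surgery on $K_0\cup\gamma$ with coefficients $0$ and $-1/m$ yields the $4m$-surgery $N_m$ on $K_m$. Since $\phi_0$ kills both the meridian and the longitude of $\gamma$, it induces a coefficient system on $N_m$. Since $g^{4m}=1$, the restriction of this system to $X_{K_m}$ also extends to a homomorphism $\phi_m\colon\pi_1(M_{K_m})\to S_d$.

There are two cobordisms over $S_d$ ending at $N_m$. The first starts at $M_{K_0}$. It has two $2$-handles, attached along $\gamma$ with framing $0$ and along a meridian of $\gamma$ with framing $m$. The second starts at $M_{K_m}\sqcup L_m$, where $L_m$ is $4m$-surgery on the unknot with the meridian sent to $g$. It has a $1$-handle, and a $2$-handle that identifies the two meridians. By Lemma~\ref{lem:rank}(ii), their signature defects have absolute value at most $4$ and $2$. Thus
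\[|\rhot(M_{K_m},\phi_m)+\rhot(L_m)-\rhot(M_{K_0},\phi_0)|\le6.\]

For the character of $\pi_1(L_m)$ sending the meridian to $e^{2\pi ix}$, with $0<x<1$, the signature defect is $\pm(8m\,x(1-x)-1)$ by \cite[Lemma~3.1]{CG78}. The sign is independent of $x$. Averaging over $x\in\frac1d\Z\cap[0,1)$ gives $|\rhot(L_m)|=\frac{4m}3(1-d^{-2})+O(1)$. In particular $K_m$ is nontrivial for large $m$, and
\[\liminf_{m\to\infty}\frac{|\rhot(M_{K_m},\phi_m)|}{c(K_m)}\ge\frac23(1-d^{-2}).\]
Now take $d$ large.
\end{proof}

\section{Infection and the slice obstruction}\label{sec:infection}

Here we deduce Theorem~\ref{thm:slice-intro}. We refer to \cite{COT03} for the definitions of $h$-solutions and $h$-solvable knots. A slice disc exterior is a $2.5$-solution, and a $2.5$-solution is a $2$-solution.

\subsection{Twisted Blanchfield pairings}

Let $k$ be a prime power, let $\Sigma_k(K)$ be the $k$-fold cyclic branched cover of $K$, and let $\lambda_k$ be the linking form on its first homology. A \emph{metaboliser} of a pairing is a submodule equal to its own orthogonal complement. For $\lambda_k$, submodules are understood to be invariant under the deck group.

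Write $\pi=\pi_1(M_K)$. A character $\chi\colon H_1(\Sigma_k(K))\to\Z_{q^a}$, with $q$ prime, determines a character of $\pi^{(1)}$ with values in the $q^a$th roots of unity. Let $\C_\chi$ be the corresponding one-dimensional module. Inducing $\C_\chi$ up to $\pi$, and letting $t$ act by translation through $\mu^k$, gives the representation
\[\alpha(k,\chi)\colon\pi\to\GL_k(\ct)\]
of \cite[Section~6.3]{MP}. Put $H^\chi(K)=H_1(M_K;\ct^k_{\alpha(k,\chi)})$. If $\chi$ is nontrivial, this is a torsion module, and it carries a nonsingular hermitian pairing
\[\Bl^\chi\colon H^\chi(K)\times H^\chi(K)\to\C(t)/\ct\]
\cite[Proposition~4.2 and Lemma~6.6]{MP}. The coefficients in \cite{MP} are cyclotomic fields. Extending scalars to $\C$ preserves metabolisers and the nonvanishing of values of the pairing.

The representation $\alpha(k,\chi)$ is trivial on $\pi^{(2)}$. So an element $\gamma\in\pi^{(2)}$ and a vector $v\in\ct^k$ determine a class $[v\otimes\wt\gamma]\in H^\chi(K)$, which is additive in $\gamma$.

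\begin{definition}\label{defn:essential}
Let $\eta\subset X_R$ be a curve that is unknotted in $S^3$ and lies in $\pi_1(X_R)^{(2)}$. We call $\eta$ \emph{essential} if there is a prime power $k$ with the following property. For each metaboliser $P$ of $\lambda_k$ there is a nontrivial character $\chi$ of prime power order, vanishing on $P$, such that no metaboliser of $\Bl^\chi$ contains all of the classes $[v\otimes\wt\eta]$.

We call $\eta$ \emph{anisotropic} if the characters can be chosen so that, for some $v$,
\[\Bl^\chi([v\otimes\wt\eta],[v\otimes\wt\eta])\ne0.\]
\end{definition}

Anisotropy is the hypothesis on $\eta$ in \cite[Theorem~7.2]{MP}, and an anisotropic curve is essential. The unknot has no essential curves, since it has no nontrivial characters. We need three known results.

\begin{theorem}[{\cite[Proposition~6.8 and Theorem~6.10]{MP}}]\label{thm:metabolic}
Let $V$ be a $2$-solution for $K$ and let $k$ be a prime power. There is a metaboliser $P$ of $\lambda_k$ such that the following holds for every nontrivial $\chi\colon H_1(\Sigma_k(K))\to\Z_{q^a}$ vanishing on $P$. The representation $\alpha(k,\chi)$ extends over $\pi_1(V)$, with image an extension of $\Z$ by a finite abelian $q$-group, and the kernel of $H^\chi(K)\to H_1(V;\ct^k)$ is a metaboliser of $\Bl^\chi$.
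\end{theorem}

\begin{theorem}[{\cite[Theorem~3.2]{Cha14}, \cite[Lemma~6.8]{CO}}]\label{thm:amenable}
Let $V$ be a $2.5$-solution for $K$ and let $q$ be a prime. Let $\Lambda$ be a group with $\Lambda^{(3)}=1$, having a finite subnormal series whose quotients are abelian and have no torsion prime to $q$. If $\phi\colon\pi_1(M_K)\to\Lambda$ extends over $V$ and $\phi(\mu)$ has infinite order, then $\rhot(M_K,\phi)=0$.
\end{theorem}

\begin{lemma}[{\cite[proof of Theorem~7.2]{MP}}]\label{lem:infection}
Let $K=R_\eta(J)$ with $\eta\in\pi_1(X_R)^{(2)}$. Consider the degree one map $M_K\to M_R$ that collapses $X_J$ to a solid torus and is the identity elsewhere. It induces an isomorphism on fundamental groups modulo second derived subgroups, an equivariant isometry of the forms $\lambda_k$, and isometries $H^\chi(K)\to H^\chi(R)$ for corresponding nontrivial characters of prime power order.
\end{lemma}

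The reason for Lemma~\ref{lem:infection} is that all the coefficient systems involved are trivial on $X_J$, where the collapse is a homology equivalence. It does not require $R$ to be slice.

\subsection{The obstruction theorem}

\begin{theorem}\label{thm:slice}
Let $R$ be a knot having a diagram with $c$ crossings and writhe $w$, and let $\eta\in\pi_1(X_R)^{(2)}$ be essential. If $R_\eta(J)$ is $2.5$-solvable, then
\[|\rho_0(J)|\le c+\frac{|w|}3\qquad\text{and}\qquad|\rho_0(J)|<\frac43c(R).\]
\end{theorem}

When $R$ is slice and $J$ has Arf invariant zero, $R_\eta(J)$ is $2$-solvable by \cite[Proposition~3.1]{COT04}. In that case, if either inequality fails, we obtain a knot that is $2$-solvable but not $2.5$-solvable.

\begin{proof}
Let $V$ be a $2.5$-solution for $K=R_\eta(J)$, and let $k$ be as in Definition~\ref{defn:essential}. Use Lemma~\ref{lem:infection} to identify the linking forms and twisted Blanchfield pairings of $K$ with those of $R$. We also write $\eta$ for the meridian of $J$ in $M_K$, which the collapse sends to $\eta\subset M_R$. Take the metaboliser $P$ from Theorem~\ref{thm:metabolic}, and then the character $\chi$ from Definition~\ref{defn:essential}, whose order is a power of a prime $q$.

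Let $N\subset\pi_1(V)$ be the kernel of the extension of $\alpha(k,\chi)$, and let $N'$ be the kernel of $N\to H_1(N;\Q)$. Put $\Lambda=\pi_1(V)/N'$, and let $\phi\colon\pi_1(M_K)\to\Lambda$ be induced by inclusion. The group $\Lambda$ has a normal series whose three quotients are $\Z$, a finite abelian $q$-group, and the torsion-free abelian group $N/N'$. The meridian of $K$ has infinite order in $\Lambda$. Theorem~\ref{thm:amenable} gives $\rhot(M_K,\phi)=0$.

We have $\eta\in N$, and we claim that $\eta\notin N'$. For each $v$, the map $\gamma\mapsto[v\otimes\wt\gamma]$ is a homomorphism from $N$ to the complex vector space $H_1(V;\ct^k)$, so it kills $N'$. If $\eta$ lay in $N'$, all the classes $[v\otimes\wt\eta]$ would lie in the metaboliser of Theorem~\ref{thm:metabolic}. This contradicts the choice of $\chi$. Hence $\phi(\eta)$ has infinite order.

The group $\pi_1(X_J)$ is normally generated by $\eta$, so $\phi$ maps it into the abelian group $N/N'$, with infinite cyclic image. In particular $\phi$ kills the longitude of $J$, which is the meridian of the infection curve. The restriction of $\phi$ to the exterior of that curve in $M_R$ therefore extends to $\phi_R\colon\pi_1(M_R)\to\Lambda$.

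Glue $M_R\times[0,1]$ to $M_J\times[0,1]$ by identifying a neighbourhood of $\eta$ with the surgery solid torus of $M_J$. This gives the usual cobordism over $\Lambda$ from $M_R\sqcup M_J$ to $M_K$. The core of the solid torus is acyclic over $\Lambda$ and is nonzero in $H_1(M_J;\Q)$. By Mayer--Vietoris, both signatures of the cobordism vanish. Thus
\[0=\rhot(M_K,\phi)=\rhot(M_R,\phi_R)+\rho_0(J).\]
Apply Theorem~\ref{thm:bound} to the nontrivial knot $R$.
\end{proof}

\section{Examples of slice satellites}\label{sec:examples}

We now prove Theorem~\ref{thm:necessary}. We will infect the square knot twice. One of its ribbon discs survives the first infection, and a second ribbon disc makes the two infections cancel.

\subsection{Two ribbon discs for the square knot}

Let $T$ be a trefoil, let $G_T=\pi_1(X_T)$, and let $R_0=T\#-T$. The manifold $M_{R_0}$ is the double of $X_T$. So $\pi=\pi_1(M_{R_0})$ is the amalgam of two copies of $G_T$ over the peripheral subgroup.

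The standard ribbon disc $D_0$ has exterior $X_T\times[0,1]$. The inclusion of the boundary induces the map $f_0\colon\pi\to G_T$ that is the identity on both copies. A meridional twist along the swallow-follow torus of the second summand is a diffeomorphism of $(S^3,R_0)$. Transporting $D_0$ by this twist, in the appropriate direction, gives a ribbon disc $D_1$. Its map $f_1\colon\pi\to G_T$ is the identity on the first copy and conjugation by $\mu$ on the second. Put
\[N_i=\ker f_i\subset\pi^{(1)},\qquad B_i=N_i\cap\pi^{(2)}.\]

The normal subgroups $f_0(N_1)$ and $f_1(N_0)$ of $G_T$ lie in $G_T^{(1)}$ and contain all commutators $\mu g\mu^{-1}g^{-1}$. As $\mu$ normally generates $G_T$, it follows that
\begin{equation}\label{eq:onto}
f_0(N_1)=f_1(N_0)=G_T^{(1)}.
\end{equation}

The linking form on $H_1(\Sigma_2(R_0))=\Z_3\oplus\Z_3$ is diagonal with entries $\pm\frac13$ and $\mp\frac13$. It has exactly two metabolisers, generated by $(1,-1)$ and by $(1,1)$. Let $\chi_T\colon G_T^{(1)}\to H_1(\Sigma_2(T))=\Z_3$ be the projection, and let $\chi_i=\chi_T\circ f_i$. Conjugation by $\mu$ acts on $\Z_3$ by $-1$, so $\chi_0(r,s)=r+s$ and $\chi_1(r,s)=r-s$. Thus each metaboliser is the kernel of one of the $\chi_i$.

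By Shapiro's lemma, $H^{\chi_i}(R_0)\cong H_1(\pi^{(1)};\C_{\chi_i})$ as complex vector spaces. An element $\gamma\in\ker\chi_i\subset\pi^{(1)}$ has a class $[\gamma]$ in this homology group. For $\gamma\in\pi^{(2)}$ it corresponds to $[v\otimes\wt\gamma]$ with $v=(1,0)$. Conjugating $\gamma$ by $g\in\pi^{(1)}$ multiplies $[\gamma]$ by a cube root of unity, which is nontrivial when $\chi_i(g)\ne0$.

\begin{lemma}\label{lem:algebra}
There is an element $\gamma\in B_1B_0$ with $\Bl^{\chi_i}([\gamma],[\gamma])\ne0$ for both $i=0$ and $i=1$.
\end{lemma}

\begin{proof}
Write $B=B_1B_0$ and $Q_i(\gamma)=\Bl^{\chi_i}([\gamma],[\gamma])$. We first show that the classes of elements of $B$ span $H^{\chi_0}(R_0)$. The extension $N_0\to\pi^{(1)}\to G_T^{(1)}$ gives an exact sequence
\[H_1(N_0;\C)\to H_1(\pi^{(1)};\C_{\chi_0})\to H_1(G_T^{(1)};\C_{\chi_T})\to0.\]
Choose $g\in\pi^{(1)}$ with $\chi_0(g)\ne0$. For $u\in N_0$, the commutator $gug^{-1}u^{-1}$ lies in $B_0$, and its class is a nonzero multiple of $[u]$. So the classes of elements of $B_0$ span the kernel of the second map.

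The group $G_T^{(1)}$ is free on two generators $x,y$, and $\chi_T$ is nontrivial. Hence $H_1(G_T^{(1)};\C_{\chi_T})$ is one-dimensional, spanned by the class of $xyx^{-1}y^{-1}$. By \eqref{eq:onto}, both $x$ and $y$ have $f_0$-preimages in $N_1$. The commutator of these preimages lies in $B_1$ and maps to that class. This proves the spanning statement, and also shows that $H^{\chi_0}(R_0)\ne0$.

Since $B$ is normal in $\pi$, the classes of its elements form a subgroup closed under multiplication by $\zeta=e^{2\pi i/3}$. Suppose that $Q_0$ vanished on $B$. Polarising at $z+z'$ and at $\zeta z+z'$, for $z,z'$ in this subgroup, would give $(\zeta-\overline\zeta)\Bl^{\chi_0}(z,z')=0$. Then $\Bl^{\chi_0}$ would vanish identically, contradicting nonsingularity. So $Q_0(\gamma_0)\ne0$ for some $\gamma_0\in B$. Exchanging the indices $0$ and $1$ gives $\gamma_1\in B$ with $Q_1(\gamma_1)\ne0$.

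Each function $m\mapsto Q_i(\gamma_0\gamma_1^m)$ is a polynomial of degree at most two with coefficients in a complex vector space. Its constant term is nonzero for $i=0$, and its quadratic term is nonzero for $i=1$. Take $\gamma=\gamma_0\gamma_1^m$, where the integer $m$ is a root of neither polynomial.
\end{proof}

\subsection{Realising the infection curves}

The disc $D_i$ is described by a collection of disjoint bands, surgery along which turns $R_0$ into an unlink $U_i$. Each band is encircled by a small circle. This circle bounds a disc that meets $R_0$ in two points on the sides of the band and misses $U_i$. The exterior of $D_i$ is built from $X_{R_0}\times[0,1]$ by attaching $2$-handles along these circles, followed by $3$-handles. So the circles normally generate $N_i$.

\begin{lemma}\label{lem:realise}
Let $\delta\cup L$ be a link disjoint from $R_0$ and from the bands of $D_i$, where $\delta$ is a knot, and let $\beta\in N_i$. There is a knot $\delta'$ representing $\delta\beta\in\pi$, disjoint from $R_0$, from $L$ and from the bands, that is isotopic to $\delta$ in $S^3\sm(U_i\cup L)$.
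\end{lemma}

\begin{proof}
Write $\beta$ as a product of conjugates of the encircling circles and their inverses. Band sum $\delta$ with disjoint parallel copies of those circles, along arcs representing the conjugating elements. Each band of $D_i$, together with the parallel discs around it, can be confined to a thin neighbourhood of an arc with ends on $R_0$. By general position, the summing arcs and $\delta\cup L$ may be assumed to avoid these neighbourhoods, except at the ends of the summing arcs. In $S^3\sm(U_i\cup L)$ we can push the resulting knot across the parallel discs and retract it along the summing arcs to $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Write the element of Lemma~\ref{lem:algebra} as $\gamma=\beta_1\beta_0$ with $\beta_i\in B_i$. Apply Lemma~\ref{lem:realise} to $D_1$, a small trivial circle, and $\beta_1$. We obtain a curve $\xi$ representing $\beta_1$, which is a split unknot in the complement of $U_1$. Define
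\[R=(R_0)_\xi(-J).\]
The bands of $D_1$ miss $\xi$, and surgery along them turns $R$ into $(U_1)_\xi(-J)=U_1$. So $R$ is a ribbon knot.

Isotope $\xi$ in $X_{R_0}$ off the bands of $D_0$, and let $\xi'$ be a zero-framed parallel copy of $\xi$. Apply Lemma~\ref{lem:realise} to $D_0$, with $\delta=\xi'$, $L=\xi$ and $\beta=\beta_0$. We obtain a curve $\eta$ representing $\gamma$, which is isotopic to $\xi'$ in the complement of $U_0\cup\xi$. In particular $\xi\cup\eta$ is an unlink in $S^3$, so $\eta$ remains unknotted after the infection along $\xi$.

The longitude of a knot lies in the second derived subgroup of its group, so $\xi$ and $\eta$ lie in $\pi_1(X_{R_0})^{(2)}$. By Lemma~\ref{lem:algebra}, the curve $\eta$ is anisotropic for $R_0$, with $k=2$. By Lemma~\ref{lem:infection}, applied to the infection along $\xi$, it lies in $\pi_1(X_R)^{(2)}$ and is anisotropic for $R$.

The knot $R_\eta(J)$ is the result of infecting $R_0$ along $\xi$ by $-J$ and along $\eta$ by $J$. Surgery along the bands of $D_0$ turns it into the link
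\[(U_0)_{\xi,\eta}(-J,J)=(U_0)_{\xi,\xi'}(-J,J)=(U_0)_\xi(-J\#J).\]
Since $-J\#J$ is smoothly slice, this link is smoothly concordant to the unlink $U_0$. The bands, the concordance and discs bounded by $U_0$ together form a smooth slice disc for $R_\eta(J)$.

Finally, $\xi$ does not depend on $J$. Suppose that it bounds a disc meeting $R_0$ in $s$ points. The knot $-J$ has a diagram of writhe zero with at most $2c(J)$ crossings. Running $s$ parallel strands along this diagram shows that $c(R)\le c_0+2s^2c(J)$, where $c_0$ is independent of $J$. Take $C=c_0+2s^2$.
\end{proof}

In these examples $\eta$ lies outside every relevant metaboliser, just as the obstruction requires. The satellite is slice nonetheless, because the term $\rhot(M_R,\phi_R)$ in the proof of Theorem~\ref{thm:slice} cancels $\rho_0(J)$ exactly.

\end{document}
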